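\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\title{Discriminants of specializations in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

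\begin{abstract}
K\"onig proved, under the abc-conjecture, that the reduced discriminants of the specializations of a regular Galois extension of $\qq(T)$ meet every non-zero class modulo every large prime. His proof does not say how soon a class is reached. Under the same conjecture, we treat all classes to all moduli $m$, uniformly in $m$. A class is reached if and only if it is not locally obstructed. It is then reached by a specialization with the full group $G$ whose discriminant is bounded by an explicit power of $m$. Beyond that bound it contains $\gg B^{1/(g-1+|G|)}m^{-1-\epsilon}$ such specializations of discriminant at most $B$, for a cover of genus $g$ with at least three branch points. The new ingredient is an unconditional estimate for large square divisors of binary forms of any degree. We remove the abc-conjecture in several cases, but not in general.
\end{abstract}
\maketitle

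\section{Introduction}
\subsection{Reduced discriminants in residue classes}
Let $G$ be a non-trivial finite group. A $G$-extension will mean a Galois extension with group $G$. For a number field $L$, we write $\Delta(L)$ for the discriminant and $\delta(L)$ for the \emph{reduced discriminant}, i.e., the product of the ramified primes. Starting from Malle's heuristics \cite{Mal}, K\"onig proposed the following.

\begin{conjecture}[{\cite[Conjecture 1.3]{Koe}}]\label{conj}
For all but finitely many primes $p$, each non-zero class modulo $p$ contains $\delta(L)$ for some $G$-extension $L/\qq$. So does the zero class, provided $p$ splits completely in the field of rationality of some non-trivial conjugacy class of $G$.
\end{conjecture}

His evidence comes from specializing a $G$-extension $E/\qq(T)$ which is $\qq$-regular, meaning that $\qq$ is algebraically closed in $E$.

\begin{theorem}[{\cite[Theorem 2.1i)]{Koe}}]\label{thm:old}
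Assume the abc-conjecture. There is $a=a(E)>0$ such that, for every large prime $p$, every $k\not\equiv0\bmod p$ and all sufficiently large $B$, at least $B^a$ specializations $L$ of $E/\qq(T)$ have group $G$ and satisfy $|\Delta(L)|\le B$ and $\delta(L)\equiv k\bmod p$.
\end{theorem}

For $G=C_2$, the existence statement was conjectured by Krumm \cite{Kru} and deduced from the abc-conjecture by Krumm and Pollack \cite{KP}. Both \cite{KP} and \cite{Koe} obtain unconditional versions for branch points of degree at most $6$, using work of Greaves \cite{Gre}. Composite moduli are treated in \cite[Theorem 5.1]{Koe}, for coprime classes and large prime factors.

In all these results the modulus is fixed, and no bound is given for the first discriminant in a class. The reason lies in the squarefree sieve. One has to show that few coprime pairs $(x,y)$ of size at most $H$ satisfy $\ell^2\mid F(x,y)$ for a large prime $\ell$, where the form $F$ defines the branch locus. Greaves' lattice argument stops at $\ell\approx H^2$, while the abc-conjecture only excludes $\ell>H^{2+\epsilon}$. Granville \cite{Gr98} closes this gap by a limiting argument which gives no rate. In one variable, Murty and Pasten \cite{MP} save a power of the logarithm, assuming the abc-conjecture over number fields. Moduli as large as a power of $H$ require saving a power of $H$.

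\subsection{Outline of the paper}
We obtain such a saving for forms of every degree (Proposition \ref{prop:key} and Lemma \ref{lem:tail}). This leads to Theorem \ref{thm:main}, a version of Theorem \ref{thm:old} for all classes and all moduli, in a polynomial range and with an explicit exponent. It contains an analog of Linnik's theorem on the least prime in a progression (Corollary \ref{cor:linnik}). Section \ref{sec:prelim} describes the local obstructions, and Section \ref{sec:proof} contains the proof.

In Section \ref{sec:strong} we prove a limit law with power-saving error, and we determine when the residue of $\delta$ modulo $p$ is independent of the Frobenius at $p$. Section \ref{sec:uncond} contains the unconditional results, and Section \ref{sec:exc} deals with small primes.

\section{Main result}
Throughout, $E/\qq(T)$ is a $\qq$-regular $G$-extension of genus $g$. It has $r\ge2$ branch points. They are the zeros of a form $F\in\zz[x,y]$ of degree $r$ and content $1$. Let $d$ be the largest degree of a branch point over $\qq$, and put
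$$\alpha=\frac1{g-1+|G|}.$$
Specializations $E_t$ are always taken at non-branch points $t\in\pp^1(\qq)$. Let $\mathcal N(B;k,m)$ be the number of distinct fields $E_t$ with group $G$ such that $|\Delta(E_t)|\le B$ and $\delta(E_t)\equiv k\bmod m$. We write $\omega(m)$ for the number of prime divisors of $m$. Implied constants may depend on $E/\qq(T)$ and on $\epsilon$.

Definition \ref{def:adm} below introduces \emph{locally admissible} residue classes, in terms of the specializations of $E/\qq(T)$ over the completions of $\qq$.

\begin{theorem}\label{thm:main}
Assume that the abc-conjecture holds or that $d\le6$. There are positive constants $c,B_0,N_0$, depending only on $E/\qq(T)$, such that the following hold for all integers $m\ge1$ and $k$.
\begin{itemize}
\item[i)] If $k\bmod m$ is not locally admissible, no specialization has $\delta(E_t)\equiv k\bmod m$. If it is locally admissible and $r\ge3$, then
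$$\mathcal N(B;k,m)\ge\frac{c\,B^\alpha}{3^{\omega(m)}\,m}\qquad\text{for all }B\ge\max\{B_0,\ m^{200d^2/\alpha}\}.$$
For $r=2$, the same holds with $c(\epsilon)B^{\alpha-\epsilon}$ in the numerator, for any $\epsilon>0$.
\item[ii)] Suppose $m$ has no prime factor below $N_0$. Then $k\bmod m$ is locally admissible if and only if $\gcd(k,m)$ is squarefree and $F$ has a zero in $\pp^1(\ff_p)$ for each prime $p\mid\gcd(k,m)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:linnik}
Assume that the abc-conjecture holds or that $d\le6$.
\begin{itemize}
\item[a)] If a class modulo $m$ contains the reduced discriminant of some specialization, then it contains that of a specialization $E_t$ with group $G$ and
$$|\Delta(E_t)|\ll m^{200d^2(g-1+|G|)}.$$
\item[b)] If $r\ge3$ and $B\ge B_0$, then $\mathcal N(B;k,p)\gg B^\alpha/p$, uniformly for primes $N_0\le p\le B^{\alpha/(200d^2)}$ and $k\not\equiv0\bmod p$.
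\end{itemize}
\end{corollary}

\begin{remark}
\begin{itemize}
\item[a)] Since $\delta(L)\le|\Delta(L)|$, some power of $m$ is necessary in Corollary \ref{cor:linnik}a). We do not expect the factor $200d^2$ to be optimal.
\item[b)] For $G=C_2$ we have $\alpha=1/(g+1)$. When $g\ge2$, Granville \cite{Gr07} conjectures this to be the true exponent, even with no congruence condition. The integer parameters used in \cite{KP} give about half of it. For fixed $m$, this gain comes from known tools; the main point of Theorem \ref{thm:main} is the uniformity. We prove no upper bound for $\mathcal N(B;k,m)$. Conditional ones can be found in \cite{Gr07,KL}.
\item[c)] One would most like to have Theorem \ref{thm:main} with no hypothesis, and we have not achieved this. The abc-conjecture is used once: to ensure that a prime with $\ell^2\mid F(x,y)\neq0$, for coprime $x,y$ of size at most $H$, satisfies $\ell\le H^{2+1/(96d^2)}$ when $H$ is large.
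\end{itemize}
\end{remark}

\section{Preliminaries on specializations and local data}\label{sec:prelim}
Write $F=\prod_if_i$ with irreducible forms $f_i\in\zz[x,y]$ of degree $d_i$. Let $K_i$ be the field generated by a zero of $f_i$ in $\pp^1$, and let $e_i\ge2$ be the ramification index of $E/\qq(T)$ there. For $v=(x,y)$, put $|v|=\max\{|x|,|y|\}$. We call $v\in\zz^2$ \emph{primitive} if $\gcd(x,y)=1$, and write $E_v$ for the specialization at $(x:y)$.

We use Beckmann's theorem (\cite[Proposition 4.2]{Bec}; see also \cite[\S2.2]{KL}) in the following form. There is a finite set $S_0$ of primes such that, for $\ell\notin S_0$ and primitive $v$ with $F(v)\ne0$:
\begin{itemize}
\item $\ell\nmid|G|$, and $F$ has $r$ distinct zeros in $\pp^1(\overline{\ff}_\ell)$;
\item if $\ell\nmid F(v)$, then $\ell$ is unramified in $E_v$;
\item if $j=\ord_\ell f_i(v)>0$, then $\ell$ has ramification index $e_i/\gcd(e_i,j)$ in $E_v$.
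\end{itemize}
Thus a prime $\ell\notin S_0$ dividing $f_i(v)$ has exponent at most $|G|(1-1/e_i)$ in $\Delta(E_v)$. The primes in $S_0$ have bounded exponent. The Riemann--Hurwitz formula gives $\sum_id_i|G|(1-1/e_i)=2/\alpha$. Hence there is a constant $c_0$ with
\begin{equation}\label{eq:disc}
|\Delta(E_v)|\le c_0|v|^{2/\alpha}.
\end{equation}

For any prime $\ell$, let $\mathcal U_\ell$ be the set of $v\in\zz_\ell^2\setminus\ell\zz_\ell^2$ with $F(v)\neq0$. For $v\in\mathcal U_\ell$, put $\iota_\ell(v)=1$ if the specialization of $E\qq_\ell/\qq_\ell(T)$ at $v$ is ramified, and $\iota_\ell(v)=0$ otherwise. Set
$$u_\ell(v)=\ord_\ell F(v)-\iota_\ell(v).$$
This function is invariant under scaling by $\zz_\ell^\times$, and it is locally constant by Krasner's lemma. Primitive vectors are dense in $\mathcal U_\ell$, so Beckmann's theorem extends to $\mathcal U_\ell$. For $\ell\notin S_0$ it gives
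\begin{equation}\label{eq:u}
u_\ell(v)=\begin{cases}0&\text{if }\ell^2\nmid F(v),\\ j-1&\text{if }j=\ord_\ell f_i(v)\ge2\text{ and }e_i\nmid j,\\ j&\text{if }j=\ord_\ell f_i(v)\ge2\text{ and }e_i\mid j.\end{cases}
\end{equation}

\begin{defi}\label{def:adm}
A \emph{local datum} $\bv$ consists of a point $v_\infty\in\mathbb R^2$ with $F(v_\infty)\ne0$ and points $v_\ell\in\mathcal U_\ell$ for all primes $\ell$, such that $u_\ell(v_\ell)=0$ for all but finitely many $\ell$. We put
$$u(\bv)=\operatorname{sgn}F(v_\infty)\prod_\ell\ell^{u_\ell(v_\ell)}\in\qq^\times,\qquad\delta(\bv)=\big(F(v_\ell)/u(\bv)\big)_\ell\in\widehat\zz.$$
A class $k\bmod m$ is \emph{locally admissible} if $\delta(\bv)\equiv k\bmod m$ for some local datum $\bv$.
\end{defi}

Note that $\ord_\ell\delta(\bv)_\ell=\iota_\ell(v_\ell)\in\{0,1\}$. By \eqref{eq:u}, any choice of points at finitely many places extends to a local datum. A primitive $v$ with $F(v)\ne0$ defines a constant local datum, and
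\begin{equation}\label{eq:delta}
\delta(E_v)=F(v)/u(v).
\end{equation}
This proves the first assertion of Theorem \ref{thm:main}i).

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
As in \cite{KP,Koe}, we impose congruence conditions on $v$ and then sieve out square divisors of $F(v)$. Here both operations have to be uniform in $m$.

\medskip\noindent\textit{First step: Square divisors beyond the lattice range}

\begin{prop}\label{prop:key}
Let $f\in\zz[x,y]$ be an irreducible form of degree $n\ge4$. Let $H\ge1$ and $X\ge H^{19/10}$. The number of primitive $v$ with $|v|\le H$ such that $\ell^2\mid f(v)$ for some prime $\ell\in[X,2X]$ is $O_f\big(X^{1-1/(96n^2)}\big)$.
\end{prop}

The lattice argument gives only $O(X/\log X)$. We factor in the root field of $f$ and find an auxiliary polynomial for the divisors lying in a small box. This strategy goes back to Nair \cite{Nai}; see also \cite{Fil,HB13} and the recent work \cite{OAI} on quartic polynomials. We show that the polynomial is non-zero by differentiating, as one does over function fields (compare \cite{Poo}).

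\begin{proof}
Constants in this proof depend only on $f$, and we may assume $X$ is large. Let $a$ be the coefficient of $x^n$ in $f$. Then $a^{n-1}f(x,y)=N(ax-\theta y)$, where $\theta$ is an algebraic integer of degree $n$ and $N$ is the norm from $\qq(\theta)$.

Let $v=(x,y)$ and $\ell$ be as in the statement. As $X$ is large, $\ell$ divides neither $a$ nor the discriminant of $\theta$. Hence $\ell\nmid y$, and exactly one prime $\fl$ of $\qq(\theta)$ above $\ell$ divides $ax-\theta y$. It is unramified of norm $\ell$, and $\fl^2\mid ax-\theta y$. So $(ax,y)$ lies in the lattice
$$\Lambda(\fl)=\{(x',y')\in\zz^2:x'-\theta y'\in\fl^2\},$$
which has index $\ell^2\ge X^2$. The determinant of two vectors of $\Lambda(\fl)$ is divisible by $\ell^2$, so
\begin{equation}\label{eq:par}
w,w'\in\Lambda(\fl)\text{ are parallel whenever }|w|\,|w'|<X^2/2.
\end{equation}
In particular, $\fl$ determines $v$ up to sign.

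By Minkowski's theorem, $\fl$ contains a non-zero $\beta\in\zz[\theta]$ whose coordinates in the power basis have absolute value at most $P=(2X)^{1/n}$. Since $X\le|N\beta|\ll X$, this element determines $\fl$. Choose one such $\beta$ for each $\fl$ which occurs, and call it \emph{exceptional}.

Cover $[-P,P]^n$ by $O(X/J^n)$ cubes of side $J=X^{1/(96n^2)}$. It suffices to show that each cube contains $O(J^{n-1})$ exceptional elements. Fix a cube containing one of them, say $\beta_0$. The others in this cube are values of the polynomial
$$\beta(\bs)=\beta_0+s_1+s_2\theta+\dots+s_n\theta^{n-1}$$
at integer points $\bs\in[-J,J]^n$.

Put $U=16n^2$ and $D=\binom{U+n}{n}$. Let $\mathcal M$ be the group of pairs $(A,C)$ of polynomials in $\zz[\bs]$ of total degree at most $U$ such that
$$A-\theta C\in\beta(\bs)^2\,\zz[\theta][\bs].$$
Let $\|(A,C)\|$ be the largest absolute value of a coefficient of $A$ or $C$.

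\smallskip\noindent\emph{Claim 1. Every non-zero element of $\mathcal M$ has $\|(A,C)\|\gg X^{7/8}$.}

Let $\theta_j$ and $\beta_j(\bs)$, for $1\le j\le n$, be the conjugates of $\theta$ and $\beta(\bs)$. Write $\prod_{j\ne i}(T-\theta_j)=\sum_hc_{ih}T^{h-1}$, and put $\partial_i=\sum_hc_{ih}\,\partial/\partial s_h$. Then $\partial_i\beta_j=0$ for $j\neq i$, and $\partial_i\beta_i\ne0$. So the $\partial_i$ are linearly independent. For all $i,j$,
$$W_i:=A\,\partial_iC-C\,\partial_iA=(A-\theta_jC)\,\partial_iC-C\,\partial_i(A-\theta_jC).$$
Hence $W_i$ is divisible by $\beta_i$, and by $\beta_j^2$ for $j\ne i$.

The $W_i$ are conjugate to each other, and their product lies in $\zz[\bs]$. The polynomial $R=\beta_1\cdots\beta_n\in\zz[\bs]$ is monic in $s_1$. Therefore $R^{2n-1}$ divides $W_1\cdots W_n$ in $\zz[\bs]$.

Let $\mathsf M$ be the Mahler measure. It is multiplicative, and it is at least $1$ on non-zero integer polynomials. Moreover $\mathsf M(R)\ge|R(0)|=|N\beta_0|\ge X$. If the $W_i$ are non-zero, it follows that
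$$X^{2n-1}\le\mathsf M(W_1\cdots W_n)\ll\|(A,C)\|^{2n}.$$
This suffices because $n\ge4$. Otherwise all $W_i$ vanish, so $A\,dC=C\,dA$. Then $(A,C)=(bQ,b'Q)$ with coprime integers $b,b'$ and $0\ne Q\in\zz[\bs]$. Since $b-\theta_jb'\ne0$ for all $j$, we get $R^2\mid Q$, and so $\|(A,C)\|\gg X^2$.

\smallskip\noindent\emph{Claim 2. Put $V=X^{13/10}$. There are $(A_1,C_1),(A_2,C_2)\in\mathcal M$ of norm at most $V$ with $A_1C_2-A_2C_1\ne0$.}

There are at least $V^{2D}$ pairs $(A,C)$ of degree at most $U$ with integer coefficients in $[0,V]$. For each of them, substitute
$$s_1=-\beta_0-s_2\theta-\dots-s_n\theta^{n-1}$$
into $A-\theta C$ and into its derivative with respect to $s_1$. This gives two polynomials in $\zz[\theta][s_2,\dots,s_n]$ of degree at most $U$. They depend additively on $(A,C)$, and both vanish exactly when $(A,C)\in\mathcal M$.

In these polynomials, the coefficient of a monomial of degree $j$ has $n$ integer coordinates, each $O(VP^{U-j})$. The number of monomials is
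$$D'=\binom{U+n-1}{n-1}=\frac{nD}{U+n}\le\frac D{16n},$$
and the sum of $U-j$ over all of them is $\binom{U+n-1}{n}\le D$. So the number of possible outcomes is $\ll(V^{D'}P^D)^{2n}\ll(V^{1/8}X^2)^D$. By the box principle, the number of elements of $\mathcal M$ of norm at most $V$ is
$$\gg(V^{15/8}X^{-2})^D=X^{7D/16}.$$

Suppose they were all proportional over $\qq(\bs)$ to one non-zero $(A_0,C_0)\in\mathcal M$. They would then lie in the real vector space defined by $AC_0=A_0C$. One of the projections to $A$ or $C$ is injective on this space, so its dimension is at most $D$. By Claim 1, their mutual distances are $\gg X^{7/8}$. Their number would thus be $\ll(V/X^{7/8})^D=X^{17D/40}$. Since $17/40<7/16$, this is impossible for large $X$.

\smallskip
Now let $\beta(\bs)\in\fl$ be exceptional, with $\bs\in[-J,J]^n$, and let $v=(x,y)$ belong to $\fl$. Both vectors $(A_i(\bs),C_i(\bs))$ lie in $\Lambda(\fl)$ and have size $O(VJ^U)$. Since
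$$VJ^UH\le X^{13/10+1/6+10/19}\le X^{1.995},$$
\eqref{eq:par} shows that both are parallel to $(ax,y)$. Hence $\bs$ is a zero of the non-zero polynomial $A_1C_2-A_2C_1$, whose degree is at most $2U$. This leaves $O(J^{n-1})$ possibilities for $\bs$.
\end{proof}

\noindent\textit{Second step: The tail of the squarefree sieve}

From now on, $\tau=1/(96d^2)$.

\begin{lemma}\label{lem:tail}
Assume that the abc-conjecture holds or that $d\le6$. For $H,Y\ge1$, the number of primitive $v$ with $|v|\le H$ such that $\ell^2\mid F(v)$ for some prime $\ell>Y$ is $O(H^2/Y+H^{2-\tau})$.
\end{lemma}

\begin{proof}
We may assume that $H$ is large, that $Y>\max S_0$, and that $F(v)\ne0$. Then $\ell^2\mid f_i(v)$ for some $i$.

By Hensel's lemma, $v$ lies in one of at most $r$ lattices of index $\ell^2$. Each contains $O(H^2/\ell^2+1)$ primitive vectors of size at most $H$ (\cite[Lemma 1(vi)]{HB}). So the primes $Y<\ell\le H^{19/10}$ contribute $O(H^2/Y+H^{19/10})$.

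If $H^{19/10}<\ell\le H^{2+\tau}$, then $d_i\ge4$. Summing Proposition \ref{prop:key} over dyadic intervals gives $O(H^{(2+\tau)(1-\tau)})=O(H^{2-\tau})$.

It remains to treat $\ell>H^{2+\tau}$. The abc-conjecture implies $\rad F(v)\gg|v|^{r-2-\tau/2}$ for primitive $v$ with $F(v)\neq0$ (\cite[Theorem 5]{Gr98}). Then $\ell\le|F(v)|/\rad F(v)\ll H^{2+\tau/2}$, so this range is empty. For $d\le6$, the range is handled by Lemma \ref{lem:six} below.
\end{proof}

\noindent\textit{Third step: Counting under congruence conditions}

For $p\notin S_0$, $p>r$ and $b\in\ff_p^\times$, the plane curve $F(x,y)=bz^r$ is smooth. The Hasse--Weil bound therefore gives
\begin{equation}\label{eq:weil}
\#\{v\in\ff_p^2:F(v)=b\}=p+O(\sqrt p).
\end{equation}
Fix $N_0>\max(S_0\cup\{r,4\})$ so large that this number is at least $p/2$ for all $p\ge N_0$, and that $\sum_{\ell\ge N_0}(r+1)\ell^{-2}\le1/2$. Let $S$ be the set of primes below $N_0$.

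\begin{prop}\label{prop:count}
Assume that the abc-conjecture holds or that $d\le6$. Fix a closed disc $\mathcal R\subset[-1,1]^2$ of positive radius on which $F$ has no zero, and let $H$ be sufficiently large. Let $M\le H^{1/5}$ be divisible by all primes in $S$. Let $\Omega$ be a set of $\vartheta M^2$ classes $(x,y)\bmod M$ with $\gcd(x,y,M)=1$, where $\vartheta\ge H^{-0.99\tau}$. Let $\mathcal V$ be the set of primitive $v\in H\mathcal R$ such that
\begin{itemize}
\item[a)] $v\bmod M$ lies in $\Omega$,
\item[b)] $\ell^2\nmid F(v)$ for all primes $\ell\nmid M$, and
\item[c)] $E_v/\qq$ has group $G$.
\end{itemize}
Then $F$ takes $\gg\vartheta H^2$ distinct values on $\mathcal V$ if $r\ge3$, and $\gg\vartheta H^{2-\epsilon}$ if $r=2$. The constants, and the lower bound required of $H$, do not depend on $M$ or $\Omega$.
\end{prop}

\begin{proof}
Let $A$ be the area of $\mathcal R$. A class modulo $n$ has $AH^2/n^2+O(H/n+1)$ points in $H\mathcal R$. For $\ell\notin S_0$, the condition $\ell^2\mid F(v)$ defines at most $(r+1)\ell^2$ classes modulo $\ell^2$, among them those with $\ell\mid v$. Hence the number of $v\in H\mathcal R\cap\zz^2$ satisfying a), and satisfying b) for all $\ell\le H^{1/2}$, is at least
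$$\vartheta AH^2\Big(1-\sum_{\ell\ge N_0}\frac{r+1}{\ell^2}\Big)-O(\vartheta M^2H^{3/2})\ge\frac13\vartheta AH^2.$$

If such a $v$ is not primitive, it is divisible by a prime $\ell>H^{1/2}$. This happens for $O(H^{3/2})$ vectors. By Lemma \ref{lem:tail}, $O(H^{2-\tau})$ of the primitive ones violate b). By the quantitative form of Hilbert's irreducibility theorem (\cite[\S3.4]{Ser}), $O(H^{3/2}\log H)$ violate c). All these terms are $o(\vartheta H^2)$, so $\#\mathcal V\gg\vartheta H^2$.

If $r=2$, each non-zero value of $F$ is taken $O(H^\epsilon)$ times, and we are done. If $r\ge3$, consider the smooth surface $F(v)=F(v')$ in $\pp^3$. By Heath-Brown \cite[Theorems 6 and 12]{HB}, it contains finitely many lines, and it has $O(H^{52/27+\epsilon})$ rational points of height at most $H$ outside them. Discard the $o(\vartheta H^2)$ vectors $v\in\mathcal V$ which occur in such a point $(v,v')$.

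For a given $v$ with $F(v)\ne0$, each line contains at most one point $(v,v')$. Otherwise $F$ would be a non-zero constant on an affine line, and hence a multiple of a power of a linear form. So $F$ takes each value $O(1)$ times on the remaining vectors.
\end{proof}

\noindent\textit{Fourth step: Large prime factors of the modulus}

Suppose $\delta(\bv)\equiv k\bmod m$, and let $p\notin S$ divide $\gcd(k,m)$. Then $\ord_p\delta(\bv)_p=\iota_p(v_p)=1$, and $p\mid F(v_p)$. Thus every locally admissible class has the following property:
\begin{equation}\label{eq:nec}
\text{if $p\notin S$ divides $\gcd(k,m)$, then $p^2\nmid\gcd(k,m)$ and $F$ has a zero in $\pp^1(\ff_p)$.}
\end{equation}

Conversely, assume \eqref{eq:nec}. Let $p\notin S$ with $a=\ord_pm\ge1$, and let $u\in\zz_p^\times$. We claim that the set
\begin{equation}\label{eq:Op}
\Omega_p=\{v\in\zz_p^2:F(v)\equiv uk\bmod p^a,\ p^2\nmid F(v)\}
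\end{equation}
has Haar measure at least $p^{-a}/2$. The gradient of $F$ is non-zero modulo $p$ on each class $v_0\not\equiv0\bmod p$. So the values of $F$ on that class are equidistributed in $F(v_0)+p\zz_p$. If $p\nmid k$, the claim follows from the choice of $N_0$. If $p\mid k$, at least $p-1$ non-zero classes satisfy $F\equiv0\bmod p$, and the measure is at least $(1-1/p)^2p^{-a}$. This proves the claim. Note that $\Omega_p\subset\mathcal U_p$ and that $u_p$ vanishes on $\Omega_p$.

Now suppose that $m$ has no prime factor in $S$. Choose $v_\infty$ and the $v_\ell$ with $\ell\in S$ arbitrarily, and put $u=\operatorname{sgn}F(v_\infty)\prod_{\ell\in S}\ell^{u_\ell(v_\ell)}$. Take $v_p\in\Omega_p$ for $p\mid m$, and take $v_\ell$ with $\ell\nmid F(v_\ell)$ at all other primes. This local datum has $\delta(\bv)\equiv k\bmod m$, which proves part ii).

\medskip\noindent\textit{Fifth step: Reduction to finitely many local data}

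The \emph{type} of a local datum $\bv$ is the orbit of $(\delta(\bv)_\ell)_{\ell\in S}$ under multiplication by $\prod_{\ell\in S}(\zz_\ell^\times)^r$. Since $\ord_\ell\delta(\bv)_\ell\in\{0,1\}$, there are finitely many types. Fix once and for all one local datum of each type which occurs. Fix also an integer $n_0$, composed of primes in $S$, such that every integer $\equiv1\bmod n_0$ is the $r$-th power of a unit in $\zz_\ell$ for all $\ell\in S$.

Let $k\bmod m$ be locally admissible, say $\delta(\bv)\equiv k\bmod m$. Let $\bw$ be the fixed datum of the same type as $\bv$. Let $\ell_1,\dots,\ell_h$ be the primes outside $S$ with $u_\ell(w_\ell)\ne0$. They may divide $m$, so we exchange them for other primes.

For each $\nu\le h$ there is an index $i(\nu)$ with $j_\nu=\ord_{\ell_\nu}f_{i(\nu)}(w_{\ell_\nu})\ge2$. The prime $\ell_\nu$ is unramified in the compositum of $\qq(\zeta_{n_0})$ and the splitting field of $F$. By Chebotarev's theorem, the primes $q\notin S$ with the same Frobenius class in this field have positive density. For these primes, $q\equiv\ell_\nu\bmod n_0$ and $f_{i(\nu)}$ has a simple zero modulo $q$. We may therefore choose distinct such primes $q_1,\dots,q_h$ with
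$$q_\nu\nmid m,\qquad q_\nu\ll(1+\omega(m))^2.$$
Put
$$u=u(\bw)\prod_\nu(q_\nu/\ell_\nu)^{u_{\ell_\nu}(w_{\ell_\nu})}.$$
Then $u$ is composed of primes in $S$ and of the $q_\nu$. Moreover $u/u(\bw)\in(\zz_\ell^\times)^r$ for all $\ell\in S$.

Let $\Sigma$ consist of $S$, the $q_\nu$ and the prime divisors of $m$. For $\ell\in\Sigma$, we define $\Omega_\ell\subset\mathcal U_\ell$ such that
\begin{equation}\label{eq:goal}
u_\ell(v)=\ord_\ell u\quad\text{and}\quad F(v)/u\equiv k\bmod m\zz_\ell\qquad\text{for all }v\in\Omega_\ell.
\end{equation}
Write $a=\ord_\ell m$.
\begin{itemize}
\item If $\ell\mid m$ and $\ell\notin S$, take the set \eqref{eq:Op}. It is a union of classes modulo $\ell^{a+1}$, of measure at least $\ell^{-a}/2$.
\item If $\ell=q_\nu$, take one class modulo $\ell^{j_\nu+1}$ in $\mathcal U_\ell$ on which $\ord_\ell f_{i(\nu)}=j_\nu$. Then \eqref{eq:goal} follows from \eqref{eq:u}.
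\item If $\ell\in S$, put
$$\mathcal C_\ell=\{v\in\mathcal U_\ell:u_\ell(v)=u_\ell(w_\ell),\ F(v)/F(w_\ell)\in(\zz_\ell^\times)^r\}.$$
This set depends only on $\bw$. It is non-empty, compact, open and stable under $\zz_\ell^\times$. Let $\Omega_\ell$ be the subset on which the congruence in \eqref{eq:goal} holds. It is a union of classes modulo $\ell^{a+O(1)}$. Since $\bv$ and $\bw$ have the same type, every $\zz_\ell^\times$-orbit in $\mathcal C_\ell$ contains a point $v$ with $F(v)/u=\delta(\bv)_\ell$. Its multiples by units $\equiv1\bmod\ell^a$ lie in $\Omega_\ell$. Averaging over $\zz_\ell^\times$ shows that $\Omega_\ell$ has measure at least $\ell^{-a}\operatorname{vol}(\mathcal C_\ell)$.
\end{itemize}

By the Chinese Remainder Theorem, these sets define a set $\Omega$ of classes modulo an integer $M$ whose set of prime divisors is $\Sigma$. The modulus $M$ and the density $\vartheta$ of $\Omega$ satisfy
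\begin{equation}\label{eq:dens}
M\ll m^2(1+\omega(m))^{O(1)}\ll m^3,\qquad\vartheta\gg\frac{(1+\omega(m))^{-O(1)}}{2^{\omega(m)}m}\gg\frac1{3^{\omega(m)}m}.
\end{equation}

\noindent\textit{Last step: Counting the fields}

Let $B\ge\max\{B_0,m^{200d^2/\alpha}\}$, and put $H=(B/c_0)^{\alpha/2}$. Then $m\ll H^{1/(100d^2)}$. We have $3^{\omega(m)}m\ll m^{1.01}$ and $1.01/100<0.99/96$. So if $B_0$ is large enough, \eqref{eq:dens} gives $M\le H^{1/5}$ and $\vartheta\ge H^{-0.99\tau}$.

Apply Proposition \ref{prop:count} with a disc, depending only on $\bw$, on which $F$ has the sign of $F(w_\infty)$. By \eqref{eq:u} and \eqref{eq:goal}, every $v\in\mathcal V$ has $u(v)=u$. Hence
$$\delta(E_v)=F(v)/u\equiv k\bmod m$$
by \eqref{eq:delta} and \eqref{eq:goal}. In particular, distinct values of $F$ give distinct fields. These fields have group $G$, and $|\Delta(E_v)|\le B$ by \eqref{eq:disc}. Their number is $\gg\vartheta H^2$ if $r\ge3$, and $\gg\vartheta H^{2-\epsilon}$ if $r=2$. Together with \eqref{eq:dens}, this proves part i). \qed

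\section{Strengthenings of Theorem \ref{thm:main}}\label{sec:strong}
When specializations are ordered by the height of the parameter, the lower bound can be replaced by an asymptotic formula.

\begin{theorem}\label{thm:equi}
Assume that the abc-conjecture holds or that $d\le6$. There are $\eta>0$ and a probability measure $\mathbf P$ on $\widehat\zz$ with the following property. For all $k$ and all $m,H\ge1$, the proportion of $t\in\pp^1(\qq)$ of height at most $H$ with $\delta(E_t)\equiv k\bmod m$ is
$$\mathbf P(k+m\widehat\zz)+O(m^6H^{-\eta}).$$
For primes $p\nmid k$, one has $\mathbf P(k+p\widehat\zz)=p^{-1}+O(p^{-3/2})$.
\end{theorem}

\begin{proof}
Give $[-1,1]^2\times\prod_\ell\mathcal U_\ell$ the product of the normalized Lebesgue and Haar measures. The event $\ell^2\mid F(v_\ell)$ has probability $O(\ell^{-2})$, so almost every point is a local datum. Let $\mathbf P$ be the law of $\delta(\bv)$. For the last assertion, fix all components except $v_p$ and apply \eqref{eq:weil}.

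We first extend Lemma \ref{lem:tail}. Below, $n$ denotes an integer with no prime factor in $S_0$. Let $1\le Y\le H^{1/2}$. Any $n>Y$ has a prime factor above $Y$ or a divisor $n'\in(Y,Y^2]$. The primitive $v$ with $n'^2\mid F(v)$ lie in at most $r^{\omega(n')}$ lattices of index $n'^2$. Hence
\begin{equation}\label{eq:tail2}
\#\{v\text{ primitive}:|v|\le H,\ n^2\mid F(v)\text{ for some }n>Y\}\ll H^2Y^{-1/2}+H^{2-\tau}.
\end{equation}
It follows that only $O(H^{2-\tau})$ vectors $|v|\le H$, primitive or not, have $n^2\mid F(v)$ for a squarefree $n>H^{1/2}$. Indeed, write $v=hv'$ with $v'$ primitive. There are $O(H^{7/4})$ vectors with $h>H^{1/4}$. For each $h\le H^{1/4}$, apply \eqref{eq:tail2} to $v'$ and $n/\gcd(n,h)$, with $Y=H^{1/4}$.

Let $M$ be divisible by all primes in $S_0$, and fix a class modulo $M$ and a sign. Consider the $v$ in this class such that $|v|\le H$, the value $F(v)$ has this sign, and $\ell^2\nmid F(v)$ for all $\ell\nmid M$. Their number is
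\begin{equation}\label{eq:sieve}
\frac{AH^2}{M^2}\prod_{\ell\nmid M}\Big(1-\frac{\rho(\ell^2)}{\ell^4}\Big)+O(H^{2-\tau/2}),
\end{equation}
uniformly in $M$. Here $A$ is the area of the part of $[-1,1]^2$ on which $F$ has the given sign, and $\rho(q)$ counts the zeros of $F$ in $(\zz/q\zz)^2$. To see this, detect the last condition by M\"obius inversion over $n$ prime to $M$ with $n^2\mid F(v)$. By the previous paragraph and the divisor bound, the terms $n>H^{1/2}$ contribute $O(H^{2-\tau+\epsilon})$. Each $n\le H^{1/2}$ involves $\rho(n^2)\ll n^{2+\epsilon}$ classes modulo $Mn^2$, each counted with error $O(H/n^2+1)$. These errors, and the completion of the sum over $n$, cost $O(H^{3/2+\epsilon})$.

Next we control the primes in $S_0$. Homogenize the minimal polynomial of a primitive element of $E/\qq(T)$ which is integral over $\zz[T]$. This gives a monic polynomial over $\zz[x,y]$. Let $\mathcal D(x,y)$ be its discriminant multiplied by $yF$. If $\ord_\ell\mathcal D(v)=j$, Hensel's lemma shows that $u_\ell(v)$ depends only on $v\bmod\ell^{2j+1}$. For a primitive vector, and likewise for a local datum, put
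$$Q(v)=\prod_{\ell\in S_0}\ell^{\ord_\ell\mathcal D(v)}\prod_{\ell\notin S_0,\ \ell^2\mid F(v)}\ell^{\ord_\ell F(v)},$$
with $Q(v)=\infty$ if $\mathcal D(v)=0$.

Let $Z=H^{\tau/15}$. There is a constant $c_1\in(0,1)$ such that $Q(v)>Z$ forces one of two events. Either $n^2\mid F(v)$ for some $n>Z^{c_1}$, or $\mathcal D(v)$ is divisible by the least power $\ell^j>Z^{c_1}$ of some $\ell\in S_0$. The second condition holds on a proportion $O(\ell^{-j/\deg\mathcal D})$ of the classes modulo $\ell^j$. So $Q(v)>Z$ has probability $O(Z^{-c_2})$ for some $c_2>0$. This holds among primitive $|v|\le H$ by \eqref{eq:tail2}, and among local data by summing $r^{\omega(n)}n^{-2}$.

Finally, fix $Q\le Z$ and put $M=(mQ\prod_{\ell\in S_0}\ell)^3$. The conditions that $v$ is primitive, that $Q(v)=Q$, and that $F(v)/u(v)\equiv k\bmod m$ amount to a condition on the sign of $F(v)$ and on $v\bmod M$, together with $\ell^2\nmid F(v)$ for all $\ell\nmid M$. Sum \eqref{eq:sieve} over the at most $2M^2$ possibilities and over $Q\le Z$. Then divide by the number $4H^2/\zeta(2)+O(H\log2H)$ of primitive vectors. The main terms add up to the probability that $Q(\bv)\le Z$ and $\delta(\bv)\equiv k\bmod m$. The errors add up to $O(m^6Z^7H^{-\tau/2})=O(m^6H^{-\tau/30})$.
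\end{proof}

We turn to conditions on Frobenius classes, as studied by D\`ebes \cite{Deb}. In \cite[Theorem 5.2]{Koe}, the Frobenius at $p$ and the residue of $\delta$ modulo the same prime are prescribed together when $G$ is perfect. We determine exactly when this is possible. The tool is an auxiliary prime whose square divides $F(v)$, an idea taken from \cite{Kru,KP}.

\begin{lemma}\label{lem:move}
Suppose $K_i\cap\qq(\zeta_m)=\qq$. Put $\kappa=1$ if $e_i\ge3$ or $r$ is odd, and $\kappa=2$ otherwise. Let $\bv$ be a local datum and $\lambda\in(\zz/m\zz)^\times$. There is a local datum $\bv'$ with $\delta(\bv')\equiv\lambda^\kappa\delta(\bv)\bmod m$ such that $v'_p$ and $v_p$ define the same point of $\pp^1(\qq_p)$ for all $p\mid m$.
\end{lemma}

\begin{proof}
By Chebotarev's theorem for $K_i(\zeta_m)/K_i$, infinitely many primes $q\equiv\lambda^{-1}\bmod m$ lie under a prime of degree one of $K_i$. Take one with $q\notin S_0$ and $u_q(v_q)=0$. Replace $v_q$ by a point with $\ord_qf_i=2$. By \eqref{eq:u}, this multiplies $u(\bv)$ by $q$ if $e_i\ge3$, and by $q^2$ if $e_i=2$. So it multiplies $\delta(\bv)\bmod m$ by $\lambda$, respectively $\lambda^2$.

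Scaling the $v_p$ with $p\mid m$ by units multiplies $\delta(\bv)\bmod m$ by an arbitrary $r$-th power in $(\zz/m\zz)^\times$. If $r$ is odd, every unit is the product of a square and an $r$-th power.
\end{proof}

Say that $E/\qq(T)$ is of \emph{quadratic type} if all $e_i$ equal $2$ and some quadratic subextension is ramified at all $r$ branch points.

\begin{theorem}\label{thm:frob}
\begin{itemize}
\item[i)] Assume that the abc-conjecture holds or that $d\le6$, and that $E/\qq(T)$ is not of quadratic type. Let $m$ have only sufficiently large prime factors, let $\gcd(k,m)=1$, and choose a conjugacy class $C_p$ of $G$ for each $p\mid m$. For large $B$, there are $\gg_mB^\alpha$ fields counted by $\mathcal N(B;k,m)$ which have Frobenius class $C_p$ at every $p\mid m$. If $r=2$, read $\alpha-\epsilon$ for $\alpha$.
\item[ii)] Suppose $E/\qq(T)$ is of quadratic type. Then, for a set of primes $p$ of positive density, $\delta(E_t)$ is a square modulo $p$ whenever $p$ splits completely in $E_t$.
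\end{itemize}
\end{theorem}

\begin{proof}
i) For large $p$, every conjugacy class of $G$ is the Frobenius class of the specialization at some $v_p$ with $p\nmid F(v_p)$. This is Chebotarev's theorem for the reduction of the cover; see \cite{DG}. We may also assume that the primes dividing $m$ are unramified in all $K_i$, so that $K_i\cap\qq(\zeta_m)=\qq$. If some $e_i\ge3$ or $r$ is odd, Lemma \ref{lem:move} now gives a local datum with the required Frobenius classes and with $\delta(\bv)\equiv k\bmod m$.

Otherwise all $e_i$ equal $2$ and $r$ is even. The extension $\qq(T)(\sqrt{F(T,1)})$ is ramified exactly at the $r$ branch points. By assumption it is not contained in $E\overline\qq$. So $E(\sqrt{F(T,1)})$ is $\qq$-regular with group $G\times C_2$. We can therefore prescribe both $C_p$ and the Legendre symbol of $F(v_p)$ modulo $p$. Fix the components at the places not dividing $m$; this determines $u(\bv)$. Then choose the $v_p$ so that $\delta(\bv)/k$ is a square modulo $m$. Lemma \ref{lem:move} again gives the required datum.

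Apply Proposition \ref{prop:count} to the single class of $\bv$ modulo $M$, with a disc on which $F$ has the sign of $F(v_\infty)$. Here $M$ is a high power of the product of $m$, the primes in $S$, and the primes with $u_\ell(v_\ell)\ne0$. By Krasner's lemma, all $v\in\mathcal V$ have the required Frobenius classes and satisfy $u(v)=u(\bv)$. We conclude as in the last step of Section \ref{sec:proof}.

ii) Here $r$ is even, and $E_v$ contains $\sqrt{bF(v)}$ for a fixed non-zero integer $b$. By \eqref{eq:u}, $u_\ell(v)$ is even for all $\ell\notin S_0$. Let $p$ be an odd prime modulo which $-1$, $b$ and all primes in $S_0$ are non-zero squares. Then \eqref{eq:delta} gives $\qq_p(\sqrt{bF(v)})=\qq_p(\sqrt{\delta(E_v)})$, and the assertion follows.
\end{proof}

\section{Unconditional results}\label{sec:uncond}
We first complete the proof of Lemma \ref{lem:tail} for $d\le6$. The use of twists of a curve of genus $2$ follows Helfgott \cite{Hel}.

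\begin{lemma}\label{lem:six}
Let $f\in\zz[x,y]$ be an irreducible form of degree $n\le6$. The number of primitive $v$ with $|v|\le H$ such that $\ell^2\mid f(v)\ne0$ for some prime $\ell>H^{2+\tau}$ is $O_f(H^{2-\tau})$.
\end{lemma}

\begin{proof}
For large $H$, we must have $n\in\{5,6\}$ and $y\ne0$. Write $f(v)=a\ell^2$, and put $b=ay^{6-n}$. Then $0<|b|\ll H^{2-2\tau}$. The point $(x/y,\ell/y^3)$ lies on the curve $bz^2=f(t,1)$, which has genus $2$.

By Silverman \cite{Sil}, a twist of a fixed curve of genus at least $2$ has $O(7^R)$ rational points, where $R$ is the Mordell--Weil rank of its Jacobian. For our twists, the $2$-torsion of the Jacobian does not depend on $b$, so $2$-descent gives $R\ll1+\omega(b)$. Each $b$ thus accounts for $O(H^\epsilon)$ vectors $v$. The total is $O(H^{2-2\tau+\epsilon})$.
\end{proof}

Conjecture \ref{conj} does not require the fields to come from a single cover. For many groups, this freedom removes the need for both the abc-conjecture and a regular realization. We use the standard method of twisting a homomorphism by cocycles; compare \cite{KM,Alb}.

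\begin{theorem}\label{thm:rad}
Suppose $G$ has a non-trivial normal $\ell$-subgroup for some prime $\ell$. Let $L/\qq$ be a $G$-extension, let $m$ be prime to $\ell\,\delta(L)$, and let $\gcd(k,m)=1$. For a set of primes $q$ of positive density, $q\,\delta(L)$ is congruent to $k$ modulo $m$ and is the reduced discriminant of a $G$-extension of $\qq$.
\end{theorem}

\begin{proof}
Let $\varphi:G_\qq\to G$ define $L$. Let $A\ne1$ be an elementary abelian normal $\ell$-subgroup of $G$. It is a Galois module via $\varphi$. Put $A^*=\operatorname{Hom}(A,\mu_\ell)$.

Let $\Sigma$ consist of $\infty$, the primes dividing $\ell\,\delta(L)$, and, for each conjugacy class of $G$, one unramified prime not dividing $m$ with that Frobenius class. Write $G_\Sigma$ for the Galois group of the maximal extension of $\qq$ unramified outside $\Sigma$. The group $H^1(G_\Sigma,A^*)$ is finite. So all its elements become trivial over some finite Galois extension $L'\supset L(\zeta_\ell)$ of $\qq$ which is unramified outside $\Sigma$. Comparing ramification gives $L'\cap\qq(\zeta_m)=\qq$. Hence the primes $q\notin\Sigma$ which split completely in $L'$ and satisfy $q\,\delta(L)\equiv k\bmod m$ have positive density.

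Fix such a $q$, and put $\Sigma'=\Sigma\cup\{q\}$. Since $q\equiv1\bmod\ell$ and $q$ splits completely in $L$, there is a ramified class $\gamma_q\in H^1(\qq_q,A)$. Let $I$ be the image of $H^1(G_{\Sigma'},A)$ in $\bigoplus_{w\in\Sigma'}H^1(\qq_w,A)$.

By Poitou--Tate and local duality (\cite[Chapters VII and VIII]{NSW}), the annihilator of $I+H^1_{\rm ur}(\qq_q,A)$ is the image of those classes in $H^1(G_{\Sigma'},A^*)$ which are unramified at $q$. These classes come from $H^1(G_\Sigma,A^*)$, and so they vanish at $q$. Therefore $(0,\dots,0,\gamma_q)$ lies in $I+H^1_{\rm ur}(\qq_q,A)$. This gives a cocycle $\gamma:G_{\Sigma'}\to A$ whose class is trivial at all places of $\Sigma$ and ramified at $q$.

The map $\sigma\mapsto\gamma(\sigma)\varphi(\sigma)$ is a homomorphism, locally conjugate to $\varphi$ at all places of $\Sigma$. Its image meets every conjugacy class of $G$, so it is surjective. It is ramified exactly at the primes dividing $q\,\delta(L)$.
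\end{proof}

\begin{corollary}
Suppose $G$ has a non-trivial solvable normal subgroup.
\begin{itemize}
\item[a)] Conjecture \ref{conj} holds for the non-zero classes if and only if $G$ is a Galois group over $\qq$.
\item[b)] If $G$ is solvable, it holds for the non-zero classes with at most one exceptional prime.
\end{itemize}
\end{corollary}

\begin{proof}
Such a group has a non-trivial normal $\ell$-subgroup for some $\ell$, which gives a). For b), let $p\ne\ell$. Shafarevich's theorem, in the form \cite[Theorem 6.1]{KM}, provides a $G$-extension unramified at $p$. Apply Theorem \ref{thm:rad} with $m=p$.
\end{proof}

The treatment of the zero class in \cite[Theorem 2.1ii)]{Koe} is unconditional. So for these groups, Conjecture \ref{conj} follows from the assumptions of \cite[Corollary 2.2]{Koe} without the abc-conjecture. The fields obtained need not be specializations of the given cover.

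\section{On the set of exceptional primes}\label{sec:exc}
The constant $N_0$ accounts for the primes in $S_0$ and for those at which the Hasse--Weil bound is too weak. For most covers, neither property produces an obstruction by itself.

\begin{theorem}\label{thm:exc}
Suppose there is an $i$ such that $K_i\cap\qq(\zeta_m)=\qq$, and such that $e_i\ge3$ or $r$ is odd. Then either some prime divisor of $m$ ramifies in every specialization of $E/\qq(T)$, or all coprime classes modulo $m$ are locally admissible.
\end{theorem}

\begin{proof}
If the first alternative fails, there is a local datum with $\iota_p(v_p)=0$ for all $p\mid m$. Then $\delta(\bv)$ is a unit modulo $m$, and Lemma \ref{lem:move} applies with $\kappa=1$.
\end{proof}

In particular, suppose there is a rational branch point with ramification index at least $3$. Then the only local obstruction to a coprime class, for any modulus, is a prime which ramifies in every specialization.

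\begin{corollary}
Suppose $E/\qq(T)$ is ramified exactly at $0,1,\infty$. If a prime $p$ is unramified in one specialization, then $\mathcal N(B;k,p)\gg B^\alpha/p$ for all $k\not\equiv0\bmod p$ and all $B\ge\max\{B_0,p^{200/\alpha}\}$. This is unconditional. Moreover, in \cite[Theorem 7.1]{Koe} the exceptional primes may be taken to be the divisors of $|G|$ rather than of $7|G|$.
\end{corollary}

\begin{proof}
Here $r=3$ and $d=1$, so Theorems \ref{thm:exc} and \ref{thm:main} give the first assertion. Under the assumptions of \cite[Theorem 7.1]{Koe}, the proof given there shows that $|G|$ is even and that Beckmann's theorem applies to all $p\nmid|G|$. Such a prime is unramified in $E_2$ and ramified in $E_p$.
\end{proof}

\begin{example}
Neither assumption of Theorem \ref{thm:exc} can be dropped; compare the examples in \cite[\S3]{KP}.
\begin{itemize}
\item[a)] Let $p$ be odd. Take a $\qq$-regular cyclic extension of degree $p$, twisted so as to have a trivial specialization. All $e_i$ equal $p\ge3$. Every tamely ramified prime of a specialization is $\equiv1\bmod p$, so $1$ is the only non-zero class modulo $p$ which is reached.
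\item[b)] Let $F=(x^2+y^2)^2+49y^4$ and $E=\qq(T)(\sqrt{F(T,1)})$. The prime $7$ is unramified in the fields generated by the branch points. For primitive $v$, the value $F(v)$ is positive and is a non-zero square modulo $7$. Since $2$ is also a square modulo $7$, so is $\delta(E_v)$. Thus $7$ never ramifies, but the classes $3,5,6$ modulo $7$ are not reached.
\end{itemize}
\end{example}

\end{document}
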